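\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,d}

\title{A sharp uncentered Santal\'o inequality\\
for Gaussian and radial log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma_\sigma$ be the centered Gaussian measure on $\R^n$ with
covariance $\sigma^2I$. We prove that the Euclidean unit ball maximizes
$\gamma_\sigma(A)\gamma_\sigma(A^\circ)$ over all measurable sets $A$,
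with no symmetry or centering assumption, whenever $\sigma^2\le2/(n+1)$.
This range is optimal. It closes the gap between $1/n$ and $2/(n+1)$ left
open for $n\ge3$ by Artstein-Avidan, Fradelizi and Wyczesany. More
generally, let $\mu$ and $\nu$ be probability measures with positive
log-concave densities $e^{-V(|x|)}$ and $e^{-W(|y|)}$. We show that
centered balls maximize $\nu(A^\circ)$ for every prescribed value of
$\mu(A)$ if and only if $rV'(r)+r^{-1}W'(1/r)\ge n+1$ for almost every
$r>0$, and that there are then no other maximizers. Cap symmetrization
turns an extremal body and its polar into an increasing curve, along which
a one-parameter family of path integrals vanishes. We calibrate one of
these integrals by a potential arising from a rotation of the sphere. The
parameter is chosen together with a turning point of the curve.
\end{abstract}

\section{Introduction}

The polar of a set $A\subset\R^n$ is
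\[
 A^\circ=\{y\in\R^n:\langle x,y\rangle\le1\text{ for all }x\in A\}.
\]
By the Blaschke-Santal\'o inequality
\cite{Santalo,MeyerPajor,Schneider}, the product $\vol(K)\vol(K^\circ)$ of
a suitably centered convex body is at most that of the Euclidean unit ball
$B$. For symmetric bodies, volume may be replaced by other measures.
Cordero-Erausquin \cite{Cordero} treated the Gaussian measure, Fradelizi
and Meyer \cite{FradeliziMeyer} the rotation invariant log-concave
measures, and Rotem \cite{Rotem} recently all even log-concave measures.

Without centering, the usual volume product is unbounded. For a probability
measure the product is always bounded, and one may ask whether centering is
needed at all. Artstein-Avidan, Fradelizi and Wyczesany \cite{AFW} studied
this question for the Gaussian measure $\gamma_\sigma$ with covariance
$\sigma^2I$, and found a phase transition. The ball maximizes
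$\gamma_\sigma(A)\gamma_\sigma(A^\circ)$ among all measurable sets when
$\sigma^2\le1/n$, and it does not when $\sigma^2>2/(n+1)$. They showed that
$2/(n+1)$ is the true threshold for $n=1,2$, and left the range
\[
 \frac1n<\sigma^2\le\frac2{n+1}
\]
open for every $n\ge3$.

We prove that the ball is the maximizer throughout this range, including
its endpoint. The result comes from a theorem of isoperimetric type for two
rotation invariant log-concave measures $\mu$ and $\nu$, in which $\mu(A)$
is prescribed and $\nu(A^\circ)$ is maximized. If centered balls solve this
problem, then they cannot be improved by small translations. This gives a
differential inequality for the two densities. We show that this necessary
condition is also sufficient. For the densities proportional to
$\exp(-\lambda|x|^q/q)$ the resulting threshold is $\lambda=(n+1)/2$, for
every $q\ge1$. Above the Gaussian threshold we do not identify the
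maximizers.

Our use of potentials is in the spirit of Artstein-Avidan's proof of a sharp Santal\'o
inequality in a slab \cite{Slab}. There the heights $t$ in a body of
revolution are matched with the heights $s$ in its polar along an
increasing curve. An integral over this curve is dominated by the
increments of potentials, which are found from a one-parameter symmetry.
The potentials contain a parameter that is read off from the curve at a
turning point, and the arcs before and after that point are estimated
separately.

Our argument resembles this scheme, with two main differences. The transport bound in \cite{Slab}
uses the homogeneity of volume, which is not available here, so we
calibrate the first variation of the problem instead of its value. Also, a
Gaussian measure has no useful symmetry that moves the origin, so we borrow
one from the sphere. Central projection identifies $\R^n$ with a hemisphere
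of any chosen radius, and each radius gives a potential. We show that for
every curve there is a radius for which the potential turns exactly where
the integrand requires it to. Log-concavity enters at this step, and it
cannot be dropped.

Section~\ref{sec:statements} contains the statements.
Sections~\ref{sec:extremal} and~\ref{sec:path} reduce the main theorem to a
problem about increasing curves, which is solved in
Sections~\ref{sec:branches} and~\ref{sec:calibration}. The product
inequalities are deduced in Section~\ref{sec:product}, and
Section~\ref{sec:comparison} relates them to earlier work. Two elementary
computations on balls are in the appendix.

\section{Precise statements and equality cases}\label{sec:statements}

Throughout, $n\ge2$. We write $h_K$ and $\rho_K$ for the support and radial
functions of $K$, so that $\rho_{K^\circ}=1/h_K$. A set $A$ \emph{fills}
the ball $RB$ if $A\subset RB$ and $RB\setminus A$ is Lebesgue null. In
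that case $A^\circ=R^{-1}B$.

\subsection{The Gaussian inequality}

\begin{theorem}[Sharp Gaussian inequality]\label{thm:gauss}
Let $0<\sigma^2\le2/(n+1)$. For every measurable $A\subset\R^n$,
\begin{equation}\label{eq:gauss}
 \gamma_\sigma(A)\,\gamma_\sigma(A^\circ)\le\gamma_\sigma(B)^2,
\end{equation}
with equality if and only if $A$ fills $B$. If $\sigma^2<2/(n+1)$, there is
$c=c(n,\sigma)>0$ such that, for every measurable $A$,
\begin{equation}\label{eq:stability}
 \gamma_\sigma(A)\,\gamma_\sigma(A^\circ)
 \le\gamma_\sigma(B)^2-c\,\gamma_\sigma(A\triangle B)^2.
\end{equation}
\end{theorem}

Inequality \eqref{eq:gauss} fails for every larger $\sigma$, by \cite{AFW}
or by Lemma~\ref{lem:translate}. The dilates of $B$ show that the exponent
$2$ in \eqref{eq:stability} cannot be lowered.

\subsection{The fixed-measure problem}

Let
\begin{equation}\label{eq:measures}
 d\mu=e^{-V(|x|)}\dd x,\qquad d\nu=e^{-W(|y|)}\dd y
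\end{equation}
be probability measures on $\R^n$, where $V,W:[0,\infty)\to\R$ are convex
and nondecreasing. Then $V$ and $W$ are Lipschitz on bounded intervals and
grow at least linearly at infinity. Call $r>0$ \emph{regular} if $V$ is
differentiable at $r$ and $W$ is differentiable at $1/r$. All but countably
many $r$ are regular.

\begin{theorem}[Optimality of centered balls]\label{thm:main}
For $\mu$ and $\nu$ as in \eqref{eq:measures}, the following are
equivalent.
\begin{enumerate}
\item[\rm(i)] For every regular $r>0$,
\begin{equation}\label{eq:condition}
 rV'(r)+\frac1r\,W'\Bigl(\frac1r\Bigr)\ge n+1.
\end{equation}
\item[\rm(ii)] For every $R>0$ and every measurable $A\subset\R^n$ with
$\mu(A)\ge\mu(RB)$,
\begin{equation}\label{eq:main}
 \nu(A^\circ)\le\nu(R^{-1}B).
\end{equation}
\end{enumerate}
Under these conditions, equality holds in \eqref{eq:main} if and only if
$A$ fills $RB$.
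\end{theorem}

Condition (i) says exactly that the function
\begin{equation}\label{eq:Theta}
 \Theta(r)=V(r)-W(1/r)-(n+1)\log r
\end{equation}
is nondecreasing on $(0,\infty)$. For $\mu=\gamma_{\sigma_1}$ and
$\nu=\gamma_{\sigma_2}$, it is equivalent to
$\sigma_1\sigma_2\le2/(n+1)$.

\subsection{The product form}

\begin{corollary}[Uncentered product inequality]\label{cor:product}
Let $\mu$ be as in \eqref{eq:measures}, and suppose that
\eqref{eq:condition} holds with $W=V$ at every regular $r$. Then every
measurable $A\subset\R^n$ satisfies
\begin{equation}\label{eq:product}
 \mu(A)\,\mu(A^\circ)\le\mu(B)^2,
\end{equation}
with equality if and only if $A$ fills $B$.
\end{corollary}

\begin{corollary}[Power weights]\label{cor:power}
For $q,\lambda>0$, let $\mu$ be the probability measure with density
proportional to $\exp(-\lambda|x|^q/q)$.
\begin{enumerate}
\item[\rm(a)] If $q\ge1$, then \eqref{eq:product} holds for all measurable
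$A$ if and only if $\lambda\ge(n+1)/2$.
\item[\rm(b)] If $0<q<1$, $\lambda=(n+1)/2$, and $n$ is sufficiently large
in terms of $q$, then \eqref{eq:product} fails for some $A$.
\end{enumerate}
\end{corollary}

The measures in (b) satisfy \eqref{eq:condition}. Thus the convexity
assumption in Theorem~\ref{thm:main} cannot be omitted.

\section{Extremal bodies and cap symmetrization}\label{sec:extremal}

Condition \eqref{eq:condition} is not used in this section or the next.
With $du$ denoting surface measure, a set $K$ that is star-shaped about the
origin has
\begin{equation}\label{eq:polar-coordinates}
 \mu(K)=\int_{S^{n-1}}Q_V(\rho_K(u))\dd u,
 \qquad
 Q_V(\rho)=\int_0^\rho r^{n-1}e^{-V(r)}\dd r,
\end{equation}
and similarly for $\nu$. Fix $R>0$ and put
\[
 S=\sup\{\nu(A^\circ):\mu(A)\ge\mu(RB)\}\ge\nu(R^{-1}B)>0.
\]
A closed convex set $K$ containing the origin is \emph{extremal} if
$\mu(K)\ge\mu(RB)$ and $\nu(K^\circ)=S$. Such a set has the following
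property:
\begin{equation}\label{eq:undominated}
 \text{no measurable $A$ has both }\mu(A)>\mu(K)
 \text{ and }\nu(A^\circ)>\nu(K^\circ).
\end{equation}
Since $A\subset A^{\circ\circ}$, property \eqref{eq:undominated} is
unchanged when $(K,\mu)$ and $(K^\circ,\nu)$ are interchanged.

The first lemma adapts the compactness and truncation arguments of
\cite[Section~3]{AFW} to the constrained problem.

\begin{lemma}[Existence and boundedness]\label{lem:existence}
Extremal sets exist. Every extremal set $K$ is a convex body with the
origin in its interior, and $\mu(K)=\mu(RB)$.
\end{lemma}

\begin{proof}
Passing to bipolars, choose closed convex sets $K_j\ni0$ with
$\mu(K_j)\ge\mu(RB)$ and $\nu(K_j^\circ)\to S$. The distance functions to
$K_j$ and to $K_j^\circ$ are $1$-Lipschitz and vanish at the origin. Along
a subsequence they converge locally uniformly. Let $A$ and $A'$ be the zero
sets of the two limits. Points of $A$ and $A'$ are limits of points of
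$K_j$ and $K_j^\circ$, so $A'\subset A^\circ$. Moreover
$\limsup\mathbf 1_{K_j}\le\mathbf 1_A$ and
$\limsup\mathbf 1_{K_j^\circ}\le\mathbf 1_{A'}$. By Fatou's lemma,
$\mu(A)\ge\mu(RB)$ and $\nu(A')\ge S$. Hence $A^{\circ\circ}$ is extremal.

Let $K$ be extremal and $L=K^\circ$. Both sets have positive measure, so
each contains a ball and lies in a half-space. We claim that there are
$c,C>0$ such that, for $0<\delta\le1$,
\begin{equation}\label{eq:parallel}
 \nu(L+\delta B)\ge\nu(L)+c\delta,
 \qquad
 \mu\bigl((L+\delta B)^\circ\bigr)\ge\mu(K)-C\delta.
\end{equation}
For the first estimate, fix a ball in $L$ and the outer normal of a
half-space containing $L$. The rays from the ball in this direction leave
$L$ within a bounded region, and $L+\delta B$ contains a further segment of
length $\delta$ on each of them. Fubini's theorem gives the estimate. For
the second, the radial functions of $K$ and $(L+\delta B)^\circ$ are
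$1/h_L$ and $1/(h_L+\delta)$. The derivative of $h\mapsto Q_V(1/h)$ is
$-h^{-n-1}e^{-V(1/h)}$, which is bounded on $(0,\infty)$, so
\eqref{eq:polar-coordinates} applies.

Suppose that $0\in\partial K$, and set
\[
 L_\varepsilon=(L+\varepsilon^{n+1}B)\cap\varepsilon^{-1}B.
\]
The tails of $\nu$ decay exponentially, so \eqref{eq:parallel} gives
$\nu(L_\varepsilon)>\nu(L)$ for small $\varepsilon>0$. The polar
$L_\varepsilon^\circ$ contains the subset $(L+\varepsilon^{n+1}B)^\circ$ of
$K$. It also contains $\varepsilon B$, at least half of which lies outside
$K$. Thus, for small $\varepsilon$,
\[
 \mu(L_\varepsilon^\circ)
 \ge\mu(K)-C\varepsilon^{n+1}+\tfrac12\mu(\varepsilon B)>\mu(K).
\]
This contradicts \eqref{eq:undominated}. So the origin is interior to $K$.
By the symmetry of \eqref{eq:undominated} it is also interior to $L$, and
$K$ is bounded.

Finally, if $\mu(K)>\mu(RB)$, then a slightly smaller dilate of $K$ still
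satisfies the constraint, and its polar has measure greater than $S$.
\end{proof}

Call a convex body $K$ with the origin in its interior \emph{monotone} if
$\rho_K(u)$ and $h_K(u)$ are nondecreasing functions of the last coordinate
$u_n$ of $u\in S^{n-1}$. In particular, $K$ is then a body of revolution
about $\R e_n$.

We use the isoperimetric inequality on the sphere \cite{FLM}: if a Borel
set has the measure of a cap of radius $\vartheta>0$, then its open
geodesic $\delta$-neighborhood has at least the measure of a cap of radius
$\min\{\vartheta+\delta,\pi\}$.

\begin{lemma}[Reduction to monotone bodies]\label{lem:cap}
For every extremal $K$ there is a monotone extremal body $\widetilde K$
such that $\rho_{\widetilde K}$ and $\rho_K$ have the same distribution on
$S^{n-1}$.
\end{lemma}

\begin{proof}
Let $L=K^\circ$. For $0<p<\max\rho_K$ and $0<p'<\max\rho_L$, let
$\vartheta_+(p)$ and $\vartheta_-(p')$ in $(0,\pi]$ be the radii of caps
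with the same measures as $\{\rho_K>p\}$ and $\{\rho_L>p'\}$. With $d$ the
geodesic distance, put
\[
 \rho_+(u)=\sup\{p:d(u,e_n)\le\vartheta_+(p)\},
 \qquad
 \rho_-(v)=\sup\{p':d(v,-e_n)\le\vartheta_-(p')\}.
\]
These functions have the same distributions as $\rho_K$ and $\rho_L$. By
\eqref{eq:polar-coordinates}, the star-shaped sets $K_+$ and $L_-$ with
these radial functions satisfy $\mu(K_+)=\mu(RB)$ and $\nu(L_-)=S$.

If $pp'>1$, the sets $\{\rho_K>p\}$ and $\{\rho_L>p'\}$ are at distance at
least $\delta=\arccos(1/(pp'))$. The isoperimetric inequality gives
$\vartheta_+(p)+\delta+\vartheta_-(p')\le\pi$. Hence
$pp'\langle u,v\rangle\le1$ whenever $d(u,e_n)\le\vartheta_+(p)$ and
$d(v,-e_n)\le\vartheta_-(p')$. The same is trivially true if $pp'\le1$.
Taking suprema, we get $L_-\subset K_+^\circ$.

It follows that $\widetilde K=K_+^{\circ\circ}$ is extremal. It contains
$K_+$, and its polar contains $L_-$. By Lemma~\ref{lem:existence} and the
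definition of $S$, both inclusions preserve measure. The densities are
positive, so $\rho_{\widetilde K}=\rho_+$ and $1/h_{\widetilde K}=\rho_-$
almost everywhere. Since $\rho_{\widetilde K}$ and $h_{\widetilde K}$ are
continuous, $\widetilde K$ is monotone.
\end{proof}

\section{The contact curve and the path problem}\label{sec:path}

In this section $K$ is a monotone convex body. No smoothness is assumed.

\subsection{The contact curve}

Fix a unit vector $\omega\perp e_n$ and let
$u(\theta)=\cos\theta\,\omega+\sin\theta\,e_n$. For latitudes
$\alpha,\theta\in[-\pi/2,\pi/2]$, consider the boundary points
\[
 x=\rho_K(u(\alpha))\,u(\alpha)=\xi\omega+te_n,
 \qquad
 y=\rho_{K^\circ}(u(\theta))\,u(\theta)=\eta\omega+se_n.
\]
Here $\xi,\eta\ge0$. Let $\Gamma$ be the compact set of pairs
$(\alpha,\theta)$ for which
\begin{equation}\label{eq:contact}
 \langle x,y\rangle=\xi\eta+ts=1,
\end{equation}
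that is, for which $y$ is an outer normal of $K$ at $x$.

By rotational symmetry, every $\alpha$ and every $\theta$ occurs in some
pair of $\Gamma$. The normals of a planar convex curve turn monotonically,
so $\Gamma$ is totally ordered in the coordinatewise order. A gap in this
chain would omit a value of $\alpha$ or of $\theta$. Thus $\Gamma$ is a
curve from $(-\pi/2,-\pi/2)$ to $(\pi/2,\pi/2)$. We parametrize it by
\[
 \tau=\frac{\alpha+\theta+\pi}{2\pi}\in[0,1].
\]
Then $\alpha$ and $\theta$ are nondecreasing Lipschitz functions of $\tau$.
Along the curve, put
\[
 r=|x|,\qquad h=\frac1{|y|}.
\]
Since $K$ is monotone, $r$ and $h$ are nondecreasing. By
\eqref{eq:contact} we have $h\le r$, with equality at $\tau=0$ and at
$\tau=1$.

Let $H(\theta)=h_K(u(\theta))$, so that $h=H(\theta)$. The function $H$ is
Lipschitz. For all but countably many $\theta$ it is differentiable, and
then the only point of $K$ with outer normal $u(\theta)$ is $x=Hu+H'u'$
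\cite[Section~1.7]{Schneider}. For these $\theta$,
\begin{equation}\label{eq:coordinates}
 \xi=H\cos\theta-H'\sin\theta,\qquad
 t=H\sin\theta+H'\cos\theta,\qquad
 s=\frac{\sin\theta}{H},\qquad
 r^2=H^2+H'^2.
\end{equation}
Differentiating $s$, and then interchanging $K$ and $K^\circ$, we obtain
\begin{equation}\label{eq:dsdt}
 ds=\xi h^{-2}\dd\theta,\qquad dt=\eta r^2\dd\alpha.
\end{equation}
These and the similar formulas below are identities between absolutely
continuous measures on $[0,1]$. The exceptional values of $\theta$ carry no
$d\theta$-mass, and likewise for $\alpha$.

By \eqref{eq:dsdt}, $(t,s)$ is an increasing curve. Both of its coordinates
are negative at $\tau=0$ and positive at $\tau=1$.

\subsection{The two potentials}

For $0\le a\le1$, set
\[
 m_a(r)=\sqrt{a+(1-a)r^2},
 \qquad
 X_a(x)=ae_n+(1-a)x_nx.
\]
Since $\dv X_a=(n+1)(1-a)x_n$ and
$\langle X_a,x\rangle=x_nm_a(|x|)^2$, we have, for $a>0$,
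\begin{equation}\label{eq:divergence}
 \dv\bigl(m_a(|x|)^{-n-1}X_a\bigr)=0.
\end{equation}
Geometrically, for $0<a<1$ the measure $m_a(|x|)^{-n-1}dx$ is proportional
to the central projection of the measure on a hemisphere of radius
$\sqrt{a/(1-a)}$, and $X_a$ is the projection of an infinitesimal rotation.
Along the contact curve we write
\[
 \ell_a=\langle X_a(x),y\rangle=as+(1-a)t.
\]
This is a continuous nondecreasing function of $\tau$, negative at $0$ and
positive at $1$.

Our potentials are
\[
 \Phi_a=\frac1{n-1}\left(\frac{\eta}{m_{1-a}(|y|)}\right)^{n-1},
 \qquad
 \Psi_a=\frac1{n-1}\left(\frac{\xi}{m_a(|x|)}\right)^{n-1}.
\]
Both vanish at the two ends of the curve. Since $m_{1-a}(1/h)=m_a(h)/h$,
the quotient in $\Phi_a$ equals $\cos\theta/m_a(H)$. By
\eqref{eq:coordinates},
\[
 \frac{d}{d\theta}\,\frac{\cos\theta}{m_a(H)}
 =-\frac{a\sin\theta+(1-a)H(H\sin\theta+H'\cos\theta)}{m_a(H)^3}
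 =-\frac{h\,\ell_a}{m_a(h)^3}.
\]
The same computation applies to $K^\circ$, with $1-a$ in place of $a$.
Therefore
\begin{equation}\label{eq:dPhi}
 d\Phi_a=-\ell_a\,\frac{h\cos^{n-2}\theta}{m_a(h)^{n+1}}\dd\theta,
 \qquad
 d\Psi_a=-\ell_a\,\frac{r^n\cos^{n-2}\alpha}{m_a(r)^{n+1}}\dd\alpha.
\end{equation}
So both potentials are nondecreasing until the curve $(t,s)$ meets the line
$as+(1-a)t=0$, and nonincreasing afterwards. We call a zero of $\ell_a$ a
\emph{turning point} for $a$.

\subsection{The path identities}

For $0<h\le r$, define
\begin{equation}\label{eq:E}
 E_a(r,h)=V(r)-W(1/h)-(n+1)\log\frac{h\,m_a(r)}{m_a(h)}.
\end{equation}
On the diagonal, $E_a(r,r)=\Theta(r)$ for every $a$.

\begin{proposition}[Path identities]\label{prop:identities}
If a monotone body $K$ satisfies \eqref{eq:undominated}, then for every
$a\in[0,1]$,
\begin{equation}\label{eq:identities}
 \int_\Gamma e^{E_a(r,h)}\dd\Phi_a=0
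 \qquad\text{and}\qquad
 \int_\Gamma e^{-E_a(r,h)}\dd\Psi_a=0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:dPhi}, both integrals are continuous in $a$, so we may assume
that $0<a<1$. The vector field
\[
 Z(x)=e^{V(|x|)}m_a(|x|)^{-n-1}X_a(x)
\]
is Lipschitz on $K$. For small $|\varepsilon|$, the map
$x\mapsto x+\varepsilon Z(x)$ is bi-Lipschitz from $K$ onto a compact set
$A_\varepsilon$. The change of variables formula, dominated convergence and
\eqref{eq:divergence} give
\begin{equation}\label{eq:mu-variation}
 \mu(A_\varepsilon)
 =\mu(K)+\varepsilon\int_K\dv\bigl(e^{-V(|x|)}Z\bigr)\dd x+o(\varepsilon)
 =\mu(K)+o(\varepsilon).
\end{equation}

Let $M_\varepsilon=\conv A_\varepsilon$. Its support function is
$\max_{x\in K}\langle x+\varepsilon Z(x),u\rangle$, which differs from
$h_K(u)$ by at most $|\varepsilon|\max_K|Z|$. For almost every $u$ there is
a unique point $x(u)\in K$ with outer normal $u$. For such $u$ the
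maximizing points tend to $x(u)$, and so
\[
 h_{M_\varepsilon}(u)
 =h_K(u)+\varepsilon\langle Z(x(u)),u\rangle+o(\varepsilon).
\]
By \eqref{eq:polar-coordinates} and dominated convergence,
$\nu(M_\varepsilon^\circ)=\nu(K^\circ)+\varepsilon D+o(\varepsilon)$, where
\[
 D=-\int_{S^{n-1}}h_K^{-n-1}e^{-W(1/h_K)}\langle Z(x(u)),u\rangle\dd u.
\]
The integrand is invariant under rotations about $\R e_n$. On the meridian
we have $u=hy$, and hence
$\langle Z(x),u\rangle=e^{V(r)}m_a(r)^{-n-1}h\,\ell_a$. Comparing with
\eqref{eq:dPhi} and \eqref{eq:E}, we find
\[
 D=|S^{n-2}|\int_\Gamma e^{E_a(r,h)}\dd\Phi_a,
\]
where $|S^0|=2$.

Suppose that $D\ne0$, and take $\varepsilon$ of the same sign as $D$. For
small $|\varepsilon|$, the bodies $M_\varepsilon$ lie between two fixed
centered balls. So there are $c,C>0$ such that dilating $M_\varepsilon$ by
$1+\delta$, with $0\le\delta\le1$, raises its $\mu$-measure by at least
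$c\delta$ and lowers the $\nu$-measure of its polar by at most $C\delta$.
Take $\delta=\varepsilon D/(2C)$. By \eqref{eq:mu-variation}, the body
$(1+\delta)M_\varepsilon$ violates \eqref{eq:undominated} when
$|\varepsilon|$ is small. Hence $D=0$, which is the first identity.

This argument used only \eqref{eq:undominated} and the rotational symmetry
of $K$. It therefore applies with $(K,\mu,a)$ and $(K^\circ,\nu,1-a)$
interchanged. The interchange replaces $(r,h)$ by $(1/h,1/r)$, $E_a$ by
$-E_a$, and $\Phi_a$ by $\Psi_a$. This gives the second identity.
\end{proof}

The path problem is now to show that, under \eqref{eq:condition}, only the
contact curves of centered balls satisfy all the identities
\eqref{eq:identities}.

\section{The two branches and the choice of the parameter}
\label{sec:branches}

In this section we assume condition (i) of Theorem~\ref{thm:main}, so that
$\Theta$ is nondecreasing. We look for a parameter $a$ and a turning point
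$\tau_0$ for $a$ such that $E_a$ is at most its value at $\tau_0$ on the
incoming arc, and at least that value on the outgoing arc. We do not need
$E_a$ to be monotone on either arc.

\subsection{The separated form}

Write $E_a(r,h)=f_a(r)+g_a(h)$, where
\[
 f_a(r)=V(r)-(n+1)\log m_a(r),
 \qquad
 g_a(h)=-W(1/h)+(n+1)\log\frac{m_a(h)}h.
\]
These functions are locally Lipschitz on $(0,\infty)$, and
$f_a+g_a=\Theta$. With $\psi_a(r)=(n+1)r/m_a(r)^2$, their derivatives at a
regular point are given by
\begin{equation}\label{eq:derivatives}
 f_a'(r)=V'(r)-(1-a)\psi_a(r),
 \qquad
 r^2g_a'(r)=W'(1/r)-a\psi_a(r).
\end{equation}
The same function $\psi_a$ appears in both formulas. This is what allows us
to use the convexity of $V$ and $W$ together.

\begin{lemma}[The two branches]\label{lem:branches}
For every $a\in[0,1]$ there is $k\in[0,\infty]$ such that $g_a$ is
nondecreasing on $\{0<h\le k\}$ and $f_a$ is nondecreasing on
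$\{r\ge k\}$. Moreover, $f_a$ and $g_a$ are not both constant on any
interval of positive length.
\end{lemma}

\begin{proof}
Suppose that $h\le r$ are regular points with $g_a'(h)<0$ and $f_a'(r)<0$.
Since $f_a'+g_a'\ge0$, we also have $f_a'(h)>0$ and $g_a'(r)>0$. By
\eqref{eq:derivatives} and convexity,
\begin{gather*}
 (1-a)\psi_a(h)<V'(h)\le V'(r)<(1-a)\psi_a(r),\\
 a\psi_a(r)<W'(1/r)\le W'(1/h)<a\psi_a(h).
\end{gather*}
The first line forces $\psi_a(h)<\psi_a(r)$, and the second forces the
opposite. So no such pair exists. The first assertion follows on taking $k$
to be the supremum of the regular $r$ with $f_a'(r)<0$, or $k=0$ if there
are none.

If both functions were constant on an interval, then by
\eqref{eq:derivatives} the function $(1-a)\psi_a$ would be nondecreasing
there, and $a\psi_a$ would be nonincreasing. This is impossible. Indeed,
$\psi_0$ is strictly decreasing, $\psi_1$ is strictly increasing, and for
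$0<a<1$ the function $\psi_a$ is not constant on any interval.
\end{proof}

\subsection{The crossing conditions}

For $a\in[0,1]$ and $0<h_0\le r_0$, consider the conditions
\begin{align}
 \bigl(f_a(r)-f_a(r_0)\bigr)(r-r_0)&\ge0
 \qquad\text{for all }r\ge h_0,\tag{F}\label{eq:F}\\
 \bigl(g_a(h)-g_a(h_0)\bigr)(h-h_0)&\ge0
 \qquad\text{for all }0<h\le r_0.\tag{G}\label{eq:G}
\end{align}
By continuity it is enough to test them for $r>h_0$ and for $h<r_0$. Hence
each condition is preserved under limits of the triple $(a,r_0,h_0)$.

\begin{lemma}[Crossing]\label{lem:crossing}
Let $a\in[0,1]$ and $0<h_0\le r_0$.
\begin{enumerate}
\item[\rm(a)] At least one of \eqref{eq:F} and \eqref{eq:G} holds.
Condition \eqref{eq:F} holds if $a=1$, and \eqref{eq:G} holds if $a=0$.
\item[\rm(b)] If both hold, then for $0<h\le r$,
\begin{align*}
 E_a(r,h)&\le E_a(r_0,h_0)\qquad\text{if }r\le r_0\text{ and }h\le h_0,\\
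 E_a(r,h)&\ge E_a(r_0,h_0)\qquad\text{if }r\ge r_0\text{ and }h\ge h_0.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be as in Lemma~\ref{lem:branches}.

(a) The functions $f_1=V$ and $g_0(h)=-W(1/h)$ are nondecreasing, which
proves the assertions for $a=1$ and $a=0$. Suppose now that both conditions
fail. Then $h_0<k<r_0$. Since $f_a$ is nondecreasing on $[k,\infty)$,
condition \eqref{eq:F} must fail at some $p\in[h_0,k)$, where
$f_a(p)>f_a(r_0)$. Likewise, there is $p'\in(k,r_0]$ with
$g_a(p')<g_a(h_0)$. Monotonicity also gives $g_a(p)\ge g_a(h_0)$ and
$f_a(p')\le f_a(r_0)$. Adding, we obtain
\[
 \Theta(p)>f_a(r_0)+g_a(h_0)>\Theta(p').
\]
Since $p<p'$, this contradicts the monotonicity of $\Theta$.

(b) Let $r\le r_0$ and $h\le h_0$. If $r\ge\min\{h_0,k\}$, then
$f_a(r)\le f_a(r_0)$, by \eqref{eq:F} or by the choice of $k$. Also
$g_a(h)\le g_a(h_0)$ by \eqref{eq:G}, and the inequality follows. If
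$r<\min\{h_0,k\}$, then $g_a(h)\le g_a(r)$, and by \eqref{eq:F},
\[
 E_a(r,h)\le\Theta(r)\le\Theta(h_0)=f_a(h_0)+g_a(h_0)\le E_a(r_0,h_0).
\]

Let $r\ge r_0$ and $h\ge h_0$. If $h\le\max\{r_0,k\}$, then
$g_a(h)\ge g_a(h_0)$, by \eqref{eq:G} or by the choice of $k$, while
$f_a(r)\ge f_a(r_0)$ by \eqref{eq:F}. If $h>\max\{r_0,k\}$, then
$f_a(r)\ge f_a(h)$, and by \eqref{eq:G},
\[
 E_a(r,h)\ge\Theta(h)\ge\Theta(r_0)=f_a(r_0)+g_a(r_0)\ge E_a(r_0,h_0).
 \qedhere
\]
\end{proof}

\subsection{Matching the parameter with the turning point}

The turning point depends on the parameter, while the parameters that
satisfy \eqref{eq:F} and \eqref{eq:G} depend on the point. A connectedness
argument meets the two requirements simultaneously.

\begin{lemma}[Choice of the parameter]\label{lem:parameter}
For the contact curve of any monotone body there are $a\in[0,1]$ and
$\tau_0\in(0,1)$ such that $\ell_a(\tau_0)=0$ and both \eqref{eq:F} and
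\eqref{eq:G} hold with $r_0=r(\tau_0)$ and $h_0=h(\tau_0)$.
\end{lemma}

\begin{proof}
The set
\[
 \mathcal T=\{(a,\tau)\in[0,1]^2:\ell_a(\tau)=0\}
\]
is compact, and its fiber over each $a$ is a nonempty interval in $(0,1)$.
Therefore $\mathcal T$ is connected. Indeed, a partition of $\mathcal T$
into two nonempty compact sets could not split a fiber, so it would project
to such a partition of $[0,1]$.

The subsets of $\mathcal T$ on which \eqref{eq:F} and \eqref{eq:G} hold are
closed. By Lemma~\ref{lem:crossing}(a), they are nonempty and cover
$\mathcal T$. Hence they intersect.
\end{proof}

\section{Calibration and the equality curves}\label{sec:calibration}

\subsection{The path bound}

\begin{proposition}[Calibration and equality]\label{prop:calibration}
Assume condition {\rm(i)} of Theorem~\ref{thm:main}. Let $K$ be a monotone
body, and let $a$ be given by Lemma~\ref{lem:parameter}. Then
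\begin{equation}\label{eq:path-bound}
 \int_\Gamma e^{E_a(r,h)}\dd\Phi_a\le0\le
 \int_\Gamma e^{-E_a(r,h)}\dd\Psi_a.
\end{equation}
If both integrals vanish, then $K$ is a centered ball.
\end{proposition}

\begin{proof}
Write $E(\tau)=E_a(r(\tau),h(\tau))$ and $E_*=E(\tau_0)$. Since $r$ and $h$
are nondecreasing, Lemma~\ref{lem:crossing}(b) and \eqref{eq:dPhi} give
\[
 \begin{array}{llll}
 E\le E_*,& d\Phi_a\ge0,& d\Psi_a\ge0&\quad\text{on }[0,\tau_0],\\[1mm]
 E\ge E_*,& d\Phi_a\le0,& d\Psi_a\le0&\quad\text{on }[\tau_0,1].
 \end{array}
\]
On both arcs, therefore, $e^Ed\Phi_a$ is dominated by the increment of the
potential $e^{E_*}\Phi_a$, and $e^{-E}d\Psi_a$ dominates the increment of
$e^{-E_*}\Psi_a$. The potentials vanish at both ends of the curve, so we
obtain the gap identities
\begin{equation}\label{eq:gap}
 -\int_\Gamma e^{E}\dd\Phi_a
 =\int_\Gamma\bigl|e^{E}-e^{E_*}\bigr|\,|d\Phi_a|,
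 \qquad
 \int_\Gamma e^{-E}\dd\Psi_a
 =\int_\Gamma\bigl|e^{-E}-e^{-E_*}\bigr|\,|d\Psi_a|.
\end{equation}
This proves \eqref{eq:path-bound}.

Suppose that both integrals vanish. We first show that $E$ is constant. By
\eqref{eq:gap} and \eqref{eq:dPhi}, the function $(E-E_*)\ell_a$ vanishes
almost everywhere with respect to both $d\theta$ and $d\alpha$. Since it is
continuous and $d\theta+d\alpha=2\pi\dd\tau$, it vanishes identically. Let
$I\subset(0,1)$ be the closed interval on which $\ell_a=0$. Then $E=E_*$
outside $I$ and at the endpoints of $I$.

On $I$ we have $ts\le0$, so $\xi\eta\ge1$ by \eqref{eq:contact}. The
nondecreasing functions $as$ and $(1-a)t$ have sum zero on $I$, so both are
constant there. By \eqref{eq:dsdt}, $\theta$ is constant on $I$ if $a>0$,
and $\alpha$ is constant on $I$ if $a<1$. Thus $E$ is constant on $I$ when
$0<a<1$. When $a=1$ it equals $V(r)$ plus a constant on $I$, and when $a=0$
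it equals $-W(1/h)$ plus a constant. In every case $E$ is monotone on $I$.
Hence $E=E_*$ on all of $[0,1]$.

Let $R_\pm=\rho_K(\pm e_n)$ be the largest and smallest values of $\rho_K$.
At the two ends of the curve we have $r=h=R_\pm$, and so
\[
 \Theta(R_-)=\Theta(R_+)=E_*.
\]
If $\Theta$ is strictly increasing, as it is for Gaussian measures
satisfying (i), then $R_-=R_+$ and the proof is complete.

In general, $\Theta=E_*$ on $[R_-,R_+]$. So $g_a=E_*-f_a$ on this interval,
and $f_a(r)=f_a(h)$ along the curve. By Lemma~\ref{lem:branches}, the
restriction of $f_a$ to $[R_-,R_+]$ is strictly decreasing to the left of
$k$ and strictly increasing to the right of $k$. Thus, at each point of the
curve, either $h=r$ or $h<k<r$. Suppose that the second alternative occurs
at $\tau_2$, and let $\tau_1<\tau_2$ be the last earlier parameter at which
$h=r$. Then $r>k$ on $(\tau_1,\tau_2]$, and hence
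\[
 h(\tau_1)=r(\tau_1)\ge k>h(\tau_2).
\]
This contradicts the monotonicity of $h$. Therefore $r=h$ along the whole
curve. By \eqref{eq:coordinates}, $H'=0$ almost everywhere, and $K$ is a
centered ball.
\end{proof}

\subsection{Completion of the fixed-measure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i) and fix $R>0$. By Lemma~\ref{lem:existence}, extremal bodies
exist. Let $K$ be any of them, and let $\widetilde K$ be the monotone
extremal body given by Lemma~\ref{lem:cap}. By
Propositions~\ref{prop:identities} and~\ref{prop:calibration},
$\widetilde K$ is a centered ball. The continuous function $\rho_K$ has the
same distribution as $\rho_{\widetilde K}$, so it is constant. Since
$\mu(K)=\mu(RB)$, we conclude that $K=RB$. Thus $S=\nu(R^{-1}B)$, which is
(ii).

If $A$ gives equality in \eqref{eq:main}, then $A^{\circ\circ}$ is
extremal. Hence $A\subset A^{\circ\circ}=RB$, and the constraint
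$\mu(A)\ge\mu(RB)$ shows that $A$ fills $RB$. Conversely, every set that
fills $RB$ gives equality.

If (i) fails, then so does (ii), by Lemma~\ref{lem:translate}.
\end{proof}

\section{The product inequalities}\label{sec:product}

\subsection{General and power weights}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
If $\mu(A)=1$, then $A$ is dense and $A^\circ=\{0\}$. So the product
vanishes unless $\mu(A)=\mu(RB)$ for some $R>0$. In that case,
Theorem~\ref{thm:main} and Lemma~\ref{lem:dilate} give
\[
 \mu(A)\mu(A^\circ)\le\mu(RB)\mu(R^{-1}B)\le\mu(B)^2.
\]
Equality holds throughout exactly when $A$ fills $RB$ and $R=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
(a) The left-hand side of \eqref{eq:condition} is $\lambda(r^q+r^{-q})$.
Its minimum is $2\lambda$, attained at $r=1$. If $2\lambda\ge n+1$, we
apply Corollary~\ref{cor:product}. If $2\lambda<n+1$, then
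Lemma~\ref{lem:translate} with $R=1$ gives a body for which both factors
exceed $\mu(B)$.

(b) For $b>0$, consider the cylinder
\[
 A=\Bigl\{(z,t)\in\R^{n-1}\times\R:\ |z|^2\le1+b,\quad
 \sqrt b\le t\le\sqrt b+\tfrac1n\Bigr\}.
\]
Any two of its points have inner product at least $-1$. Hence
$-A\subset A^\circ$, and it suffices to show that $\mu(A)>\mu(B)$. For
$n\ge3$ we have $\lambda\le n-1$, so $r^{n-1}e^{-\lambda r^q/q}$ increases
on $[0,1]$. Thus
$\int_Be^{-\lambda|x|^q/q}\dd x\le n\kappa_ne^{-\lambda/q}$, where
$\kappa_n=\vol_n(B)$. Bounding the density on $A$ by its minimum, we get
\[
 \frac{\mu(A)}{\mu(B)}
 \ge\frac{\kappa_{n-1}}{n^2\kappa_n}(1+b)^{(n-1)/2}
 \exp\left(-\frac{n+1}{2q}
 \Bigl[\bigl(1+b+(\sqrt b+\tfrac1n)^2\bigr)^{q/2}-1\Bigr]\right).
\]
Since $\kappa_{n-1}/\kappa_n$ is of order $\sqrt n$,
\[
 \liminf_{n\to\infty}\frac1n\log\frac{\mu(A)}{\mu(B)}
 \ge\frac12\log(1+b)-\frac{(1+2b)^{q/2}-1}{2q}
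 =\frac{1-q}4\,b^2+O(b^3).
\]
For $q<1$, this is positive when $b$ is small.
\end{proof}

\subsection{The Gaussian measure}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
For $\mu=\nu=\gamma_\sigma$, condition \eqref{eq:condition} reads
$r^2+r^{-2}\ge(n+1)\sigma^2$. It holds for all $r$ when
$\sigma^2\le2/(n+1)$. So \eqref{eq:gauss} and its equality cases follow
from Corollary~\ref{cor:product}.

For \eqref{eq:stability}, let $\mu$ be the Gaussian measure with the
critical variance $2/(n+1)$. Then $d\gamma_\sigma=\phi(|x|)\dd\mu$, where
$\phi$ is bounded and $\phi'<0$ on $(0,\infty)$. If $\mu(A)\in\{0,1\}$, the
product vanishes and there is nothing to prove. Otherwise
$\mu(A)=\mu(RB)$ for some $R>0$, and
\begin{equation}\label{eq:bathtub}
 \gamma_\sigma(RB)-\gamma_\sigma(A)
 =\int_{A\triangle RB}\bigl|\phi(|x|)-\phi(R)\bigr|\dd\mu=:\Delta\ge0.
\end{equation}
Theorem~\ref{thm:main} gives $\mu(A^\circ)\le\mu(R^{-1}B)$. Comparing
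$A^\circ$ as in \eqref{eq:bathtub} with the centered ball of the same
$\mu$-measure, we get
$\gamma_\sigma(A^\circ)\le\gamma_\sigma(R^{-1}B)$. With
$P(R)=\gamma_\sigma(RB)\gamma_\sigma(R^{-1}B)$, it follows that
\[
 \gamma_\sigma(B)^2-\gamma_\sigma(A)\gamma_\sigma(A^\circ)
 \ge P(1)-P(R)+\gamma_\sigma(R^{-1}B)\,\Delta.
\]

If $R\notin[1/2,2]$, the right-hand side is at least $P(1)-P(2)>0$ by
Lemma~\ref{lem:dilate}, which suffices. Let $R\in[1/2,2]$. The constants
below depend only on $n$ and $\sigma$. The same lemma gives
\[
 P(1)-P(R)\ge c_1(R-1)^2\ge c_2\,\mu(RB\triangle B)^2.
\]
Moreover, $\mu\{x:|\phi(|x|)-\phi(R)|\le\delta\}\le C\delta$ for all
$\delta>0$. Hence $\Delta\ge\delta\bigl(\mu(A\triangle RB)-C\delta\bigr)$,
and optimizing in $\delta$ gives $\Delta\ge\mu(A\triangle RB)^2/(4C)$.
Finally,
\[
 \gamma_\sigma(A\triangle B)
 \le\phi(0)\bigl(\mu(A\triangle RB)+\mu(RB\triangle B)\bigr),
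\]
and \eqref{eq:stability} follows.
\end{proof}

\section{Comparison with earlier Santal\'o inequalities}
\label{sec:comparison}

\subsection{The uncentered Gaussian problem}

The closest work is \cite{AFW}, where the problem was posed. Besides the
results quoted in the introduction, that paper solves the case $n=1$ for
every $\sigma$. For $n\ge2$ it shows that maximizers of the Gaussian
product exist, are smooth bodies of revolution, and satisfy an
Euler-Lagrange equation. The failure of \eqref{eq:gauss} for
$\sigma^2>2/(n+1)$ is due to its authors.

Inequality \eqref{eq:gauss} is new for $n\ge3$ and
$1/n<\sigma^2\le2/(n+1)$. Theorem~\ref{thm:main} is stronger than a product
bound, since it determines the best polar measure for each value of
$\mu(A)$. It also allows two different, non-Gaussian measures. The
rotational symmetry in \cite{AFW} comes from Steiner symmetrization. We use
cap symmetrization because our calibration needs $|x|$ and $|y|$ to be
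monotone along the meridian.

\subsection{Inequalities for symmetric bodies}

For symmetric convex bodies, \eqref{eq:product} holds without
\eqref{eq:condition} \cite{Cordero,FradeliziMeyer,Rotem}. Inequalities of
the form \eqref{eq:main} for symmetric bodies, with Lebesgue volume as the
constraint and a radial measure on the polar, appear in the work of
Cordero-Erausquin, Fradelizi, Paouris and Pivovarov \cite{CFPP}. Symmetry
rules out the translations that produce \eqref{eq:condition}.
Theorem~\ref{thm:main} shows that, for the measures \eqref{eq:measures},
these translations are the only obstruction to the optimality of the whole
family of centered balls. In this respect it resembles Chambers'
log-convex density theorem for weighted perimeter \cite{Chambers}.

\subsection{The spherical inequality}

Gao, Hug and Schneider \cite{GHS} proved that, among subsets of the sphere
of given measure, caps have the largest polar. By central projection, this
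gives \eqref{eq:main} when both densities are proportional to
$(1+|x|^2)^{-(n+1)/2}$. The comparison \eqref{eq:bathtub} extends it to
radially nonincreasing multiples of this density. This already yields the
inequality in Corollary~\ref{cor:power}(a) for $q=1$. For the Gaussian
measure it reaches only $\sigma^2\le1/(n+1)$, which is half of the true
threshold.

That argument compares with one fixed sphere, corresponding to $a=1/2$.
Lemma~\ref{lem:parameter} lets the sphere depend on the body. The
identities \eqref{eq:identities} belong to the tradition of the
Kazdan-Warner obstruction \cite{KW}. A projective version of that
obstruction, for the centro-affine Minkowski problem, was given by Chou and
Wang \cite{ChouWang}.

\subsection{The slab inequality}

In \cite{Slab}, the increasing curve is the graph of a monotone transport,
and at an extremizer it coincides with the contact curve
\eqref{eq:contact}. The symmetry used there is the hyperbolic scaling
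$(t,s)\mapsto(ct,s/c)$, and the curve turns on a hyperbola $ts=-a$. Here
the symmetry is a rotation of the sphere, and the curve turns on the line
$as+(1-a)t=0$. The idea of splitting the curve at a turning point, with a
parameter adapted to the curve, also appears in that paper. So does the use of
an exact gap identity, here \eqref{eq:gap}, to find the equality cases. We
do not use any of its theorems.

\appendix
\section{Scalar analysis of translated and dilated balls}

\subsection{Translations}

\begin{lemma}\label{lem:translate}
Let $\mu,\nu$ be as in \eqref{eq:measures}, and suppose that
\eqref{eq:condition} fails at a regular point $R$. Then there is a convex
body $K$ with $\mu(K)>\mu(RB)$ and $\nu(K^\circ)>\nu(R^{-1}B)$.
\end{lemma}

\begin{proof}
Put $v=RV'(R)$ and $w=R^{-1}W'(1/R)$, so that $v+w<n+1$. Choose $b$ with
$v<2nb<n+1-w$, and let
$K=R\exp(b\varepsilon^2)(B+\varepsilon e_n)$. Uniformly in $u\in S^{n-1}$,
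\begin{align*}
 \log\bigl(\rho_K(u)/R\bigr)
 &=\varepsilon u_n+\bigl(b-\tfrac12\bigr)\varepsilon^2+O(\varepsilon^3),\\
 \log\bigl(R\rho_{K^\circ}(u)\bigr)
 &=-\varepsilon u_n+\bigl(\tfrac12u_n^2-b\bigr)\varepsilon^2
 +O(\varepsilon^3).
\end{align*}
Since $V$ is differentiable at $R$,
\[
 Q_V(Re^z)=Q_V(R)+R^ne^{-V(R)}\Bigl(z+\frac{n-v}2z^2+o(z^2)\Bigr).
\]
The analogous expansion holds for $Q_W$ at $1/R$, with $w$ in place of $v$.
The spherical averages of $u_n$ and $u_n^2$ are $0$ and $1/n$. By
\eqref{eq:polar-coordinates}, there are $C_1,C_2>0$ such that
\begin{align*}
 \mu(K)-\mu(RB)
 &=C_1\Bigl(b-\frac v{2n}\Bigr)\varepsilon^2+o(\varepsilon^2),\\
 \nu(K^\circ)-\nu(R^{-1}B)
 &=C_2\Bigl(\frac{n+1-w}{2n}-b\Bigr)\varepsilon^2+o(\varepsilon^2).
\end{align*}
Both differences are positive for small $\varepsilon>0$.
\end{proof}

\subsection{Dilations}

\begin{lemma}\label{lem:dilate}
Let $\mu$ be as in Corollary~\ref{cor:product}, and put
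$P(R)=\mu(RB)\mu(R^{-1}B)$. Then $P(R)=P(1/R)$, and $P$ is strictly
decreasing on $[1,\infty)$. If $\mu$ is Gaussian, then $P''(1)<0$.
\end{lemma}

\begin{proof}
The symmetry is immediate. Set
\[
 J(R)=\frac{Q_V(R)}{RQ_V'(R)}
 =\int_0^1v^{n-1}\exp\left(\int_v^1RV'(wR)\dd w\right)dv.
\]
Then
\[
 \frac{RP'(R)}{P(R)}=\frac1{J(R)}-\frac1{J(1/R)}.
\]
For regular $r>1$, convexity and \eqref{eq:condition} give
$(r+1/r)V'(r)\ge n+1$, so $V'(r)>0$. Now let $R>1$. For almost every
$w\in(0,1)$ we have $RV'(wR)\ge R^{-1}V'(w/R)$, and the inequality is
strict when $w>1/R$. Hence $J(R)>J(1/R)$ and $P'(R)<0$.

For $\mu=\gamma_\sigma$, the inner integral in $J$ equals
$R^2(1-v^2)/(2\sigma^2)$. Thus $J'(1)>0$, and
$P''(1)=-2P(1)J'(1)/J(1)^2<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Slab}
S. Artstein-Avidan,
A sharp Santal\'o inequality in a slab with centrally symmetric sections,
arXiv:2609.38041 (2026).

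\bibitem{AFW}
S. Artstein-Avidan, M. Fradelizi, and K. Wyczesany,
Uncentered Blaschke-Santal\'o inequalities for the Gaussian measure,
arXiv:2609.18472 (2026).

\bibitem{Chambers}
G.~R. Chambers,
Proof of the log-convex density conjecture,
\emph{J. Eur. Math. Soc. (JEMS)} \textbf{21} (2019), 2301--2332.

\bibitem{ChouWang}
K.-S. Chou and X.-J. Wang,
The $L_p$-Minkowski problem and the Minkowski problem in centroaffine
geometry,
\emph{Adv. Math.} \textbf{205} (2006), 33--83.

\bibitem{Cordero}
D. Cordero-Erausquin,
Santal\'o's inequality on $\mathbb C^n$ by complex interpolation,
\emph{C. R. Math. Acad. Sci. Paris} \textbf{334} (2002), 767--772.

\bibitem{CFPP}
D. Cordero-Erausquin, M. Fradelizi, G. Paouris, and P. Pivovarov,
Volume of the polar of random sets and shadow systems,
\emph{Math. Ann.} \textbf{362} (2015), 1305--1325.

\bibitem{FLM}
T. Figiel, J. Lindenstrauss, and V.~D. Milman,
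The dimension of almost spherical sections of convex bodies,
\emph{Acta Math.} \textbf{139} (1977), 53--94.

\bibitem{FradeliziMeyer}
M. Fradelizi and M. Meyer,
Some functional forms of Blaschke--Santal\'o inequality,
\emph{Math. Z.} \textbf{256} (2007), 379--395.

\bibitem{GHS}
F. Gao, D. Hug, and R. Schneider,
Intrinsic volumes and polar sets in spherical space,
\emph{Math. Notae} \textbf{41} (2001/02), 159--176.

\bibitem{KW}
J.~L. Kazdan and F.~W. Warner,
Curvature functions for compact $2$-manifolds,
\emph{Ann. of Math. (2)} \textbf{99} (1974), 14--47.

\bibitem{MeyerPajor}
M. Meyer and A. Pajor,
On the Blaschke-Santal\'o inequality,
\emph{Arch. Math. (Basel)} \textbf{55} (1990), 82--93.

\bibitem{Rotem}
L. Rotem,
The weighted Santal\'o inequality via hyperbolic contractions,
arXiv:2612.13038 (2026).

\bibitem{Santalo}
L.~A. Santal\'o,
Un invariante af\'in para los cuerpos convexos del espacio de $n$
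dimensiones,
\emph{Portugal. Math.} \textbf{8} (1949), 155--161.

\bibitem{Schneider}
R. Schneider,
\emph{Convex Bodies: The Brunn-Minkowski Theory},
second expanded edition, Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
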